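\documentclass[10pt]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pf}{\par\smallskip\noindent\textbf{Proof\,:} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\textbf{The 3D incompressible Euler equations with a passive scalar\,:\\
when blow-up is a null point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

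\begin{abstract}
Gibbon and Titi showed that a 3D Euler flow loses regularity if the field $\bB=\nabla q\times\nabla\theta$, built from a passive scalar $\theta$ and its potential vorticity $q$, acquires a null point. This paper proves a converse and shows that such nulls do form. Suppose that the pressure Hessian is at most $\frac14(T-t)^{-2}$, with no lower bound imposed. Then $T$ is a blow-up time if and only if a frozen-in field, initially constant, tends to zero along a single particle path. If the initial vorticity has no zeros, the null is also attained by $\nabla q\times\nabla\theta$ for a smooth $\theta$. Flows that are linear in space show that the method cannot go beyond the constant $\frac14$. If the Hessian is bounded above, the interior singular set is determined by the nulls and has measure zero. Applied to the periodic singularity of Alp\"oge, Buckmaster and Coiculescu, the theory gives a smooth scalar with $0<|\bB(0,t)|\le C(T-t)$.
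\end{abstract}

\maketitle

\section{Introduction}

Smooth solutions of the 3D incompressible Euler equations can break down in finite time. This was shown at the wall of a cylinder by Chen and Hou (2022), in the whole space by OpenAI (2026; see the exposition by Zheng 2026), on the torus by Alp\"oge, Buckmaster and Coiculescu (2026), and between two cylinders by Bang, Cheskidov and Hou (2026). The subject of this paper is the trace that a breakdown leaves on a dye $\theta$ carried by the flow. The system is
\begin{equation}\label{euler}
\frac{D\bu}{Dt}=-\nabla p\,,\qquad \mathrm{div}\,\bu=0\,,\qquad \frac{D\theta}{Dt}=0\,,\qquad \frac{D~}{Dt}=\partial_t+\bu\cdot\nabla\,.
\end{equation}
Here $\Omega$ is either a smooth bounded domain in $\mathbb{R}^3$, with $\bu$ tangent to the boundary, or the torus $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$. Throughout, $\bu$ is smooth on $\Ob\times[0,T)$ with $T<\infty$. The time $T$ is a \emph{blow-up time} if $\bu$ has no smooth continuation past it.

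Let $\bom=\mathrm{curl}\,\bu$, and let $\cS$ be the symmetric part of $\nabla\bu$. The potential vorticity $q=\bom\cdot\nabla\theta$ is transported (Ertel 1942). The cross product of the gradients of any two transported scalars solves
\begin{equation}\label{frozen}
\frac{D\bB}{Dt}=\bB\cdot\nabla\bu\,.
\end{equation}
A solution of (\ref{frozen}) will be called a \emph{frozen-in field}, and $\nabla q\times\nabla\theta$ the \emph{Ertel field} of $\theta$. Gibbon and Titi (2013) proved that if such a field starts without zeros and acquires one at time $T$, then $\int_0^T\|\cS\|_{L^\infty}dt=\infty$. Their theorem leaves two questions open. Must a singularity produce a null? Does the Ertel field of a smooth scalar ever develop one?

Both are best posed along particle paths. Let $X(\ba,t)$ be the flow map, and put $F=\nabla_{\ba}X$, $M=(\nabla\bu)\circ X$ and $H=(\nabla^2p)\circ X$. With a dot for $\partial_t$ at fixed label $\ba$, and a subscript $0$ for initial values,
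\begin{equation}\label{lag}
\dot F=MF\,,\qquad \ddot F=-HF\,,\qquad \det F=1\,,\qquad \bom\circ X=F\bom_0\,,\qquad \bB\circ X=F\bB_0\,.
\end{equation}
We say that $\bB$ \emph{develops a null on the path of} $\ba\in\Ob$ if $\bB_0(\ba)\ne0$ and $\bB(X(\ba,t),t)\to0$ as $t\nearrow T$. At a stagnation point this is exactly the notion used by Gibbon and Titi. At a singularity $F$ is unbounded, so some material line elements become very short. This does not give a null, because the short element may belong to a different particle and direction at each time, and may lengthen again.

An upper bound on the pressure Hessian removes this obstacle. Brenier (1989) used such a bound to show that Euler flows minimise the action over short times. The constructions of OpenAI (2026) and Alp\"oge \textit{et al.} (2026) maintain one, so it does not prevent blow-up. In this it differs from the two-sided bounds of Chae and Constantin (2022). Under a one-sided bound, \S\ref{results} proves that blow-up is equivalent to a null, and derives a partial regularity theorem. In \S\ref{data} the null is transferred to an Ertel field, and \S\ref{examples} exhibits a flow in which it forms.

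The closest earlier results are the following. Preston (2010) obtained conjugate points or a rigid stretching geometry at a singularity, assuming that the vorticity integral diverges on one path. Huang (2026) characterised continuation by a supremum, over all labels, of accumulated stretching. Neither result produces a distinguished particle from blow-up alone. Second-order equations along paths, such as (\ref{phi}) below, go back to Ohkitani (1993) and were used for $|\bom|$ by Chae and Constantin (2021). Bang \textit{et al.} (2026, Lemma 2.1) apply a Sturm comparison to the length of a line element, in order to bound the deformation of an axisymmetric flow. The change of clock used below is classical (Hartman 1964, Chapter XI).

\section{Statement of the results}\label{results}

The continuation theorem needed here is that of Beale, Kato and Majda (1984), proved for bounded domains by Ferrari (1993) and Shirota and Yanagisawa (1993).

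\begin{theorem}\label{bkm}
$T$ is a blow-up time if and only if $\int_0^T\|\bom\|_{L^\infty(\Omega)}\,dt=\infty$.
\end{theorem}

With maxima taken over $\bx\in\Ob$ and unit vectors $\bn$, define the continuous functions
\begin{equation}\label{Lam}
\Lambda(t)=\max\big(\bn\cdot(\nabla^2p)\bn\big)_+\,,\qquad
\Lambda_*(t)=\max\big(\bn\cdot(\nabla^2p)\bn-|\bn\times(\nabla\bu)\bn|^2\big)_+\le\Lambda(t)\,.
\end{equation}
The second discounts centrifugal pressure: it vanishes for a rigid rotation, however fast. Our hypothesis is that there are $t_0<T$ and a positive $Y\in C^2[t_0,T)$ with
\begin{equation}\label{hyp}
\ddot Y+\Lambda_*Y\le0\qquad\mbox{on }[t_0,T)\,.
\end{equation}
We may, and always do, assume that $\int_{t_0}^TY^{-2}dt=\infty$. Indeed, if $J(t)=\int_t^TY^{-2}d\tau$ is finite, then $YJ$ has second derivative $\ddot YJ$ and so satisfies (\ref{hyp}), while $\int(YJ)^{-2}dt=-\int\dot JJ^{-2}dt$ diverges. Since $Y$ is positive and concave it has a limit at $T$, and the divergence forces this limit to be zero.

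Two cases are worth recording. If $(T-t)^2\Lambda_*\le\gamma(1-\gamma)$ near $T$ for some $\gamma\in[\frac12,1]$, take $Y=(T-t)^\gamma$. This covers every flow with $\nabla^2p\le\frac14(T-t)^{-2}I$. If instead
\begin{equation}\label{hyp2}
\int_0^T(T-t)\Lambda(t)\,dt<\infty\,,
\end{equation}
take $Y=(T-t)-\int_t^T(\tau-t)(T-\tau)\Lambda(\tau)\,d\tau$. Then $\ddot Y=-(T-t)\Lambda$, and for $t_0$ close to $T$
\begin{equation}\label{Ylin}
\tfrac12(T-t)\le Y(t)\le T-t\,,
\end{equation}
so that (\ref{hyp}) holds.

\begin{theorem}\label{converse}
Assume (\ref{hyp}). Then $T$ is a blow-up time if and only if there is a constant unit vector $\be$ such that the frozen-in field with $\bB_0\equiv\be$ develops a null on the path of some label $\ba_*\in\Ob$.

In that case $\ba_*$ and $\be$ can be chosen so that every frozen-in field for which $\bB_0(\ba_*)$ is a non-zero multiple of $\be$ satisfies
\begin{equation}\label{rate}
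|\bB|\le C\,Y(t)\,,\qquad \hat{\bB}\cdot\cS\hat{\bB}\le\dot Y/Y\,,\qquad \hat{\bB}=\bB/|\bB|\,,
\end{equation}
on the path of $\ba_*$ for all $t\in[t_0,T)$.
\end{theorem}

\pf Along a path, $\frac{d}{dt}\ln|\bB|=\hat{\bB}\cdot\cS\hat{\bB}$. Hence a null excludes a smooth continuation, which is the observation of Gibbon and Titi. The converse takes three steps.

\emph{Step 1: convexity.} Fix a label $\ba$ and a unit vector $\be$. Put $\phi=|F\be|>0$ and $\bn=F\be/\phi$. By (\ref{lag}),
\begin{equation}\label{phi}
\ddot\phi=\frac{|\dot F\be|^2-\dot\phi^2}{\phi}+\bn\cdot\ddot F\be
=\big(|\bn\times M\bn|^2-\bn\cdot H\bn\big)\phi\ \ge\ -\Lambda_*\phi\,.
\end{equation}
Introduce the clock $s=\int_{t_0}^tY^{-2}d\tau$, which ranges over $[0,\infty)$, and the ratio $\psi=\phi/Y$. Then (\ref{hyp}) and (\ref{phi}) give
\begin{equation}\label{convex}
\psi_s=Y\dot\phi-\dot Y\phi\,,\qquad \psi_{ss}=Y^2\big(Y\ddot\phi-\ddot Y\phi\big)\ge0\,.
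\end{equation}
Call the pair $(\ba,\be)$ \emph{collapsing} if $\psi_s\le0$ for all $s\ge0$. The collapsing pairs form a closed subset of $\Ob\times S^2$. Each of them gives (\ref{rate}), and therefore a null.

\emph{Step 2: the other pairs.} If $(\ba,\be)$ is not collapsing, then $\psi_s(s_1)>0$ for some $s_1$. By continuity there are $\delta>0$ and a neighbourhood of $(\ba,\be)$ on which $\psi_s(s_1)\ge\delta$, and $\psi\ge\delta$ for $s\le s_1$. On that neighbourhood convexity yields
\begin{equation}\label{lower}
\psi(s)\ge\delta\big(1+(s-s_1)_+\big)\ge\frac{\delta}{1+s_1}\,(1+s)\qquad(s\ge0)\,.
\end{equation}
Suppose that $\ba$ belongs to no collapsing pair. Covering $S^2$ by finitely many neighbourhoods, we find $c>0$ such that the smallest singular value of $F$ is at least $cY(1+s)$ for all labels near $\ba$. The three singular values have product one. Thus, in the operator norm and for all labels near $\ba$,
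\begin{equation}\label{Fbound}
|F^{-1}|\le\frac{1}{cY(1+s)}\,,\qquad |F|\le\frac{1}{c^2Y^2(1+s)^2}\qquad(t_0\le t<T)\,.
\end{equation}

\emph{Step 3: continuation.} If there is no collapsing pair at all, compactness gives (\ref{Fbound}) on all of $\Ob$ with a single constant. Since $\bom\circ X=F\bom_0$ and $ds=Y^{-2}dt$,
\begin{equation}
\int_{t_0}^T\|\bom\|_{L^\infty}\,dt\le\frac{\|\bom_0\|_{L^\infty}}{c^2}\int_0^\infty\frac{ds}{(1+s)^2}<\infty\,.
\end{equation}
By Theorem \ref{bkm}, $T$ is not a blow-up time. \done

\noindent\textbf{Remark 1\,:} By (\ref{rate}), the strain integral diverges along one fixed path. Also, $\bB\cdot\nabla\theta$ is constant on paths for every passive scalar $\theta$. Hence $|\nabla\theta|\ge c/Y(t)$ on the path of $\ba_*$ whenever $\be\cdot\nabla\theta_0(\ba_*)\ne0$. Theorem \ref{converse} can also be read as an unconditional alternative: at any blow-up time either a null forms, or the largest eigenvalue of $\nabla^2p$ exceeds $\frac14(T-t)^{-2}$ at times arbitrarily close to $T$.

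\medskip\noindent\textbf{Remark 2\,:} Without (\ref{hyp}) a weaker converse survives, with rough scalars and no distinguished particle. At a blow-up time $F$ is unbounded, so $|F(\ba_j,t_j)\be_j|\to0$ for some labels $\ba_j$, unit vectors $\be_j$ and times $t_j\to T$. After a small perturbation and passage to a subsequence, the $\ba_j$ are centres of disjoint balls of radii $r_j$ in $\Omega$, and $\be_j\to\be$. Choose $\bxi_1\times\bxi_2=\be$ and rotations $O_j\to I$ with $O_j\be=\be_j$. Let $\chi$ be a cut-off supported in the unit ball and equal to one near $0$. The initial scalars
\begin{equation}
\bxi_i\cdot\ba+\sum_{j\ge j_0}\chi\Big(\frac{\ba-\ba_j}{r_j}\Big)(O_j\bxi_i-\bxi_i)\cdot(\ba-\ba_j)\,,\qquad i=1,2\,,
\end{equation}
are $C^1$, because the terms have disjoint supports and tend to zero in $C^1$. For large $j_0$ the cross product $\bB_0$ of their gradients has no zeros, and $\bB_0(\ba_j)=\be_j$. Hence $\liminf_{t\nearrow T}\min|\bB|=0$.

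\medskip
Under (\ref{hyp2}) the nulls also locate the singularity. Let $N\subset\Ob$ be the set of labels on whose paths some frozen-in field develops a null. Call $\bx\in\Omega$ \emph{regular} if $\nabla\bu$ is bounded on $U\times[0,T)$ for some neighbourhood $U$ of $\bx$, and \emph{singular} otherwise. Write $X(\ba,T)$ for the limit of a path when it exists.

\begin{theorem}\label{partial}
Assume (\ref{hyp2}), which holds in particular if $\nabla^2p$ is bounded above.
\begin{enumerate}
\item[(a)] $N$ is compact and has Lebesgue measure zero. Any frozen-in field that develops a null on the path of $\ba$ satisfies $|\bB|\le C|\bB_0(\ba)|(T-t)$ there, with $C$ depending only on the flow.
\item[(b)] A point $\bx\in\Omega$ is regular if and only if $\bx=X(\ba,T)$ for some $\ba\in\Omega\setminus N$.
\item[(c)] The singular points form a relatively closed subset of $\Omega$ of measure zero. On the torus this set is exactly $X(N,T)$.
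\end{enumerate}
\end{theorem}

\pf \emph{Step 1: nulls are collapsing pairs.} Choose $Y$ as in (\ref{Ylin}). Then $s\ge(T-t)^{-1}-(T-t_0)^{-1}$, so $Y(1+s)$ is bounded below by a positive constant. By (\ref{lower}), a pair that is not collapsing gives no null. Hence $N$ is the projection of the compact set of collapsing pairs, and the rate in (a) follows from $\psi(s)\le\psi(0)$. By (\ref{Fbound}), $F$ and $F^{-1}$ are bounded, uniformly for $t<T$, near each label outside $N$.

\emph{Step 2: the measure of $N$.} Conservation of energy gives $\int_\Omega\int_0^T|\dot X|^2dt\,d\ba<\infty$. Almost every path therefore has finite length and a limit $X(\ba,T)$. By dominated convergence the limit map preserves Lebesgue measure. So for almost every $\ba$ the limit is an interior point, and the path stays in a compact subset of $\Omega$.

The matrix $\Lambda I-\nabla^2p$ is positive semi-definite, so its norm is at most its trace. Hence
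\begin{equation}
|\nabla^2p|\le4\Lambda-\Delta p=4\Lambda+\partial_i\partial_j(u_iu_j)\,.
\end{equation}
For non-negative $\chi\in C_c^\infty(\Omega)$, two integrations by parts give
\begin{equation}
\int_\Omega\chi\,|\nabla^2p|\,d\bx\le C_\chi\big(\Lambda(t)+\|\bu_0\|_{L^2}^2\big)\,.
\end{equation}
Multiply by $T-t$, integrate in time, and change variables to labels. Letting $\chi$ run through a sequence that equals one on sets exhausting $\Omega$, we obtain from (\ref{hyp2})
\begin{equation}
\int_0^T(T-t)|H(\ba,t)|\,dt<\infty\qquad\mbox{for almost every }\ba\,.
\end{equation}
For such $\ba$, apply Gronwall's inequality to $F(t)=I+t\dot F(0)-\int_0^t(t-\tau)HF\,d\tau$, using $t-\tau\le T-\tau$. It shows that $F$ is bounded. Since $\det F=1$, so is $F^{-1}$, and $\ba\notin N$. This completes (a).

\emph{Step 3: regularity away from $N$.} This step is a local continuation argument in the spirit of Chae and Wolf (2022), made short by the bound on $F$. Let $\ba_0\in\Omega\setminus N$. Take a closed ball $V\subset\Omega$, with centre $\ba_0$ and radius $r\le\frac14$, such that $|F|,|F^{-1}|\le L$ on $V\times[0,T)$. Put $d(\ba)=r-|\ba-\ba_0|$ and
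\begin{equation}
E(t)=\sup_{\ba\ne\bb\in V}\ \min\{d(\ba),d(\bb)\}^3\,\frac{|F(\ba,t)-F(\bb,t)|}{|\ba-\bb|^{1/2}}\,.
\end{equation}
This is bounded on compact subintervals of $[0,T)$.

Fix $\ba$ with $d=d(\ba)>0$, and set $\varrho=d/(2L)$. Let $D_\varrho$ be the open ball of radius $\varrho$ about $X(\ba,t)$. Lift the radii of this ball by $X(\cdot,t)^{-1}$. Lengths grow by a factor of at most $L$ while a lift remains in $V$, so each lift stays within $d/2$ of $\ba$. Thus $D_\varrho\subset\Omega$, and on $D_\varrho$ the inverse flow map is $L$-Lipschitz and takes values where $d(\cdot)\ge d/2$. Write $[\,\cdot\,]$ for the H\"older seminorm of exponent $\frac12$. From $\bom\circ X=F\bom_0$,
\begin{equation}
\|\bom\|_{L^\infty(D_\varrho)}\le C\,,\qquad [\bom]_{D_\varrho}\le C\big(1+d^{-3}E\big)\,.
\end{equation}
The interior Schauder estimate for $-\Delta\bu=\mathrm{curl}\,\bom$ (Gilbarg and Trudinger 2001, Chapter 8) now gives
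\begin{align}
\|\nabla\bu\|_{L^\infty(D_{\varrho/2})}+\varrho^{1/2}[\nabla\bu]_{D_{\varrho/2}}
&\le C\Big(\varrho^{-5/2}\|\bu\|_{L^2}+\|\bom\|_{L^\infty(D_\varrho)}+\varrho^{1/2}[\bom]_{D_\varrho}\Big)\nonumber\\
&\le Cd^{-5/2}(1+E)\,.\label{schauder}
\end{align}
If $|\ba-\bb|<d/(4L^2)$, then $X(\bb,t)\in D_{\varrho/2}$ at every time. Integrating the identity
\[
\frac{d}{dt}\big(F(\bb)^{-1}F(\ba)\big)=F(\bb)^{-1}\big(M(\ba)-M(\bb)\big)F(\ba)
\]
and using (\ref{schauder}), we find
\begin{equation}
|F(\ba,t)-F(\bb,t)|\le L^3\int_0^t|M(\ba)-M(\bb)|\,d\tau\le Cd^{-3}|\ba-\bb|^{1/2}\int_0^t(1+E)\,d\tau\,.
\end{equation}
The remaining pairs contribute at most a constant to $E$, because $|F|\le L$. Therefore $E(t)\le C+C\int_0^tE\,d\tau$, and $E$ is bounded on $[0,T)$.

By (\ref{schauder}), $\nabla\bu$ is bounded on a ball of fixed radius about $X(\ba_0,t)$. The energy bound then controls $\bu$ on that ball. So $X(\ba_0,T)$ exists, lies in $\Omega$, and is regular.

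\emph{Step 4: the singular set.} Near a regular point $\bx$, the velocity is bounded and uniformly Lipschitz in space. The path equation can thus be solved backwards from $(\bx,T)$. The resulting path has an interior label, and $\nabla\bu$ is bounded along it, so it carries no null. This proves (b).

The singular set is relatively closed by definition. By Step 3 its preimage under the measure-preserving map $X(\cdot,T)$ lies in $N\cup\partial\Omega$, so it has measure zero.

On the torus, $\partial_ip$ has a zero on every line parallel to the $x_i$-axis, and $\partial_i^2p\le\Lambda$. Periodicity gives $|\partial_ip|\le\Lambda$. With $\ddot X=-\nabla p\circ X$ and (\ref{hyp2}), it follows that $\int_0^T\|\bu\|_{L^\infty}dt<\infty$. Hence $X(\cdot,t)$ converges uniformly, and its limit is onto. A point outside $X(N,T)$ is then regular by (b). A point of $X(N,T)$ is singular, because $\cS$ is unbounded along a path that carries a null. \done

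\section{Initial data with no null points}\label{data}

A constant $\bB_0$ is the cross product of the gradients of two linear scalars. To use a single scalar and its potential vorticity, the direction of the Ertel field must be prescribed at one point. Let $\bk=(0,0,1)^T$.

\begin{lemma}\label{scalar}
Let $D\subset\Ob$ be compact. Suppose that a smooth $\mathbb{R}^3$-valued map $\Phi$, defined near $D$, has invertible Jacobian matrix $A$ with $A\bom_0=\bk$. Then for each $\ba_*\in D$ and each unit vector $\be$ there is $\theta_0\in C^\infty(\Ob)$ whose Ertel field has no zeros in $D$ and is parallel to $\be$ at $\ba_*$.
\end{lemma}

\pf Subtract a constant so that $\Phi(\ba_*)=0$. Choose $\bet,\bxi$ with $\bet\times\bxi=A(\ba_*)\be$. The symmetric matrix $Q=\bet\bk^T+\bk\bet^T-(\bet\cdot\bk)\bk\bk^T$ satisfies $Q\bk=\bet$. Near $D$ define
\begin{equation}
\theta_0=\bxi\cdot\Phi+\tfrac12\epsilon\,\Phi\cdot Q\Phi\,,
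\end{equation}
and extend it by a cut-off. Then $q_0=\bxi\cdot\bk+\epsilon\,\bet\cdot\Phi$ near $D$, and
\begin{equation}
\bB_0=\epsilon\,(\det A)\,A^{-1}\big(\bet\times(\bxi+\epsilon Q\Phi)\big)\,.
\end{equation}
For small $\epsilon>0$ this has no zeros in $D$. At $\ba_*$ it equals $\epsilon(\det A)\be$. \done

By the flow-box theorem, such a $\Phi$ exists near every point where $\bom_0\ne0$. If $\Omega\subset\mathbb{R}^3$ and $\bom_0$ is a non-zero constant, a linear $\Phi$ serves on all of $\Ob$. This includes the example $\bom_0=(1,1,1)^T$ of Gibbon and Titi, and $\theta_0$ is then a quadratic polynomial, as theirs is. Theorem \ref{converse} therefore gives the following.

\begin{corollary}\label{ertel}
Assume (\ref{hyp}), and suppose that $\bom_0$ has no zeros in $\Ob$. Then $T$ is a blow-up time if and only if the Ertel field of some smooth passive scalar develops a null. If $\Phi$ exists on all of $\Ob$, the scalar can be chosen with $|\bB_0|>0$ throughout $\Ob$.
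\end{corollary}

\section{Examples with and without a null}\label{examples}

The first example rests on the following result of Alp\"oge, Buckmaster and Coiculescu (2026). The first assertion is part of their Theorem 1.1. The second is the property of their construction stated in their \S1 and \S1.2.

\begin{theorem}\label{abc}
There is a smooth odd Euler flow $\bu$ on $\mathbb{T}^3\times[0,T)$, with $T<\infty$, such that $|\bom(0,t)|\to\infty$ as $t\nearrow T$. It is the limit, in every spatial $C^m$ norm and uniformly on compact time intervals, of smooth approximate solutions $U_j$ whose pressures $p_j$ and residuals $R_j=\partial_tU_j+U_j\cdot\nabla U_j+\nabla p_j$ satisfy $\nabla^2p_j-\nabla R_j\le I$ as quadratic forms.
\end{theorem}

\begin{theorem}\label{forms}
For the flow of Theorem \ref{abc} there is a unit vector $\be$, unique up to sign, with $F(0,t)\be\to0$. There is a scalar $\theta_0\in C^\infty(\mathbb{T}^3)$ whose Ertel field satisfies
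\begin{equation}\label{null}
0<|\bB(0,t)|\le C(T-t)\qquad(0\le t<T)\,.
\end{equation}
Moreover $\hat{\bB}\cdot\cS\hat{\bB}\le-\cot(T-t)$ at the origin whenever $T-t\le1$.
\end{theorem}

\pf The matrices $\nabla^2p_j-\nabla R_j=-\nabla(\partial_tU_j+U_j\cdot\nabla U_j)$ converge to $\nabla^2p$ in distributions. Hence $\nabla^2p\le I$. We may take $t_0=\max\{0,T-1\}$ and $Y=\sin(T-t)$, which satisfies (\ref{hyp}) and (\ref{Ylin}).

By oddness the origin is a stagnation point, so $\bom(0,t)=F(0,t)\bom_0(0)$. Consequently $\bom_0(0)\ne0$ and $F(0,t)$ is unbounded. By Step 1 of the proof of Theorem \ref{partial}, there is a collapsing pair $(0,\be)$. Lemma \ref{scalar} supplies $\theta_0$ with $\bB_0(0)$ a non-zero multiple of $\be$, and (\ref{rate}) gives both bounds.

For uniqueness, suppose that $F(0,t)\be_i\to0$ for two independent unit vectors $\be_1,\be_2$. Both pairs $(0,\be_i)$ are collapsing. Put $\bg_i=F\be_i/Y$, and let a prime denote $d/ds$. Then $\bg_i$ is bounded, $\bg_i\cdot\bg_i'\le0$, and $\bg_i''=Y^4(I-H)\bg_i$. It follows that $(\bg_i\cdot\bg_i')'\ge|\bg_i'|^2$, so $\bg_i'\in L^2(0,\infty)$. Since $H$ is symmetric, the Wronskian is constant:
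\begin{equation}
\bg_1\cdot\bg_2'-\bg_1'\cdot\bg_2=F\be_1\cdot\dot F\be_2-\dot F\be_1\cdot F\be_2=\be_1\cdot\big(\bom_0(0)\times\be_2\big)\,.
\end{equation}
The left side lies in $L^2(0,\infty)$, so the constant is zero. Thus $\bom_0(0)$ is in the span of $\be_1$ and $\be_2$. This gives $\bom(0,t)\to0$, a contradiction. \done

The same flow carries a null of the field with $\bB_0\equiv\be$, which has no zero anywhere on the torus before time $T$.

The second example shows the role of the constant $\frac14$. Let $\epsilon>0$, $\sigma_0=e^{3\pi/2}$ and $T=e^{-\sigma_0}$. With $\sigma=-\ln(T-t)$, define
\begin{equation}
\ell(\sigma)=-\frac{\sigma}{4}\,(1+\sin\ln\sigma)\,,\qquad \rho=e^{\ell}\,,\qquad \beta(t)=\epsilon\int_0^t\rho^{-2}d\tau\,,\qquad F=\mathrm{diag}\big(\rho\,O_\beta,\ \rho^{-2}\big)\,,
\end{equation}
where $O_\beta$ is the planar rotation through the angle $\beta$. Then $F(0)=I$ and $\det F=1$. Because $\rho^2\dot\beta$ is constant, $H=-\ddot FF^{-1}=\mathrm{diag}(h,h,h_3)$ is symmetric. So $\bu=\dot FF^{-1}\bx$ solves the Euler equations in $\mathbb{R}^3$, with $p=\frac12\bx\cdot H\bx$ and $\bom=2\epsilon\rho^{-2}\bk$. With primes now denoting $d/d\sigma$, and using $\ell\ge-\sigma/2$,
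\begin{align}
(T-t)^2h&=-\ell''-\ell'-\ell'^2+\epsilon^2e^{-2\sigma-4\ell}\le\tfrac14+\epsilon^2+|\ell''|\,,\\
(T-t)^2h_3&=2\ell''+2\ell'-4\ell'^2\le\tfrac14+2|\ell''|\,.
\end{align}
Since $|\ell''|\le1/(2\sigma)$, we have $\limsup_{t\nearrow T}(T-t)^2\Lambda\le\frac14+\epsilon^2$. Next,
\begin{equation}
\int_0^T|\bom|\,dt=2\epsilon\int_{\sigma_0}^\infty\exp\Big(-\frac{\sigma}{2}(1-\sin\ln\sigma)\Big)\,d\sigma=\infty\,,
\end{equation}
because the integrand exceeds $e^{-1}$ on a unit interval after each point where $\sin\ln\sigma=1$. Yet $F$ is a rotation whenever $\sin\ln\sigma=-1$. No frozen-in field therefore tends to zero on any path. Thus $\frac14$ cannot be raised by an argument that uses only (\ref{lag}) and the divergence of the vorticity integral.

\section{Conclusion}

Under a one-sided bound on the pressure Hessian, the sufficient condition of Gibbon and Titi is also necessary. The reason is that the length of every material line element, divided by $Y$, is convex in a single clock. An element that has begun to recover cannot collapse later, and compactness then selects one particle and one direction. Under (\ref{hyp2}) the same dichotomy identifies the interior singular set and shows that it has measure zero.

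Theorem \ref{forms} shows that the null does occur in a smooth, finite-energy flow. It also shows that the dye must be chosen with care, since both $\nabla\theta_0(0)$ and $\nabla q_0(0)$ have to be orthogonal to $\be$. The scalars $\theta$ and $q$ themselves stay bounded as the null forms, because they are transported.

Three points are not settled here. First, without (\ref{hyp}) we have only the weak converse of Remark 2. Second, the flows that show $\frac14$ to be sharp have infinite energy. Third, Theorems \ref{converse} and \ref{partial} hold in every smooth bounded domain, but the example of Theorem \ref{forms} is periodic, and there an Ertel field always has zeros away from the origin. By Corollary \ref{ertel}, any singularity in a bounded domain that obeys (\ref{hyp}) and has a global $\Phi$ would give a null of an Ertel field with no initial zeros at all.

\section*{References}
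\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Alp\"oge, L., Buckmaster, T. and Coiculescu, M. P. (2026) Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772.

Bang, J., Cheskidov, A. and Hou, H. (2026) Interior blow-up of smooth axisymmetric Euler flows in a cylinder. arXiv:2612.15260.

Beale, J. T., Kato, T. and Majda, A. (1984) Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \textit{Comm. Math. Phys.} \textbf{94}, 61--66.

Brenier, Y. (1989) The least action principle and the related concept of generalized flows for incompressible perfect fluids. \textit{J. Amer. Math. Soc.} \textbf{2}, 225--255.

Chae, D. and Constantin, P. (2021) Remarks on type I blow up for the 3D Euler equations and the 2D Boussinesq equations. \textit{J. Nonlinear Sci.}; arXiv:2103.10672.

Chae, D. and Constantin, P. (2022) On a type I singularity condition in terms of the pressure for the Euler equations in $\mathbb{R}^3$. \textit{Int. Math. Res. Not.}

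Chae, D. and Wolf, J. (2022) Localized non blow-up criterion of the Beale--Kato--Majda type for the 3D Euler equations. \textit{Math. Ann.}; arXiv:1711.06415.

Chen, J. and Hou, T. Y. (2022) Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis. arXiv:2210.07191.

Ertel, H. (1942) Ein neuer hydrodynamischer Wirbelsatz. \textit{Meteorol. Z.} \textbf{59}, 277--281.

Ferrari, A. B. (1993) On the blow-up of solutions of the 3-D Euler equations in a bounded domain. \textit{Comm. Math. Phys.} \textbf{155}, 277--294.

Gibbon, J. D. and Titi, E. S. (2013) The 3D incompressible Euler equations with a passive scalar: a road to blow-up? \textit{J. Nonlinear Sci.} \textbf{23}, 993--1000; arXiv:1211.3811.

Gilbarg, D. and Trudinger, N. S. (2001) \textit{Elliptic Partial Differential Equations of Second Order}. Springer.

Hartman, P. (1964) \textit{Ordinary Differential Equations}. Wiley.

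Huang, H. (2026) Exact Lagrangian realization and robust strain sensing in incompressible flow. arXiv:2607.26895.

Ohkitani, K. (1993) Eigenvalue problems in three-dimensional Euler flows. \textit{Phys. Fluids A} \textbf{5}, 2570--2572.

OpenAI (2026) Finite time blowup for the Euler equation. Preprint.

Preston, S. C. (2010) A geometric rigidity theorem for hydrodynamical blowup. \textit{Comm. Partial Differential Equations} \textbf{35}, 2007--2020.

Shirota, T. and Yanagisawa, T. (1993) A continuation principle for the 3-D Euler equations for incompressible fluids in a bounded domain. \textit{Proc. Japan Acad. Ser. A} \textbf{69}, 77--82.

Zheng, F. (2026) Finite-time blowup of the Euler equation without forcing. arXiv:2610.02509.

\endgroup
\end{document}
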